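\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbb C}
\newcommand{\Aff}{\mathbb A}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{Arithmetic conditions for the realization of\\ Jordan--Kronecker invariants by Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I.\,K.~Kozlov asked whether the number of Jordan tuples with multiple maxima in the Jordan--Kronecker invariants of a Lie algebra is bounded by the sum of the Kronecker indices, apart from two known exceptions. We show that this number is unbounded as soon as there is a nontrivial Kronecker block. The actual restrictions are arithmetic conditions on the multiplicities of the tuples.
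\begin{itemize}
\item We give a sufficient condition for realizability that applies to blocks of all sizes, together with new obstructions.
\item We solve the realization problem completely when all Kronecker blocks have size at most $7\times7$.
\item We show that the resulting criterion fails for every larger size.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\g$ be a finite-dimensional complex Lie algebra. For $x\in\g^*$ put $\A_x(\xi,\eta)=\langle x,[\xi,\eta]\rangle$. The Jordan--Kronecker (JK) invariants of $\g$, defined by A.\,V.~Bolsinov and P.~Zhang \cite{BZ}, record the canonical form \cite{Th} of the pencil $\A_{x+\lambda a}$ for generic $x,a\in\g^*$. They consist of
\begin{itemize}
\item $q=\operatorname{ind}\g$ Kronecker blocks of sizes $(2k_j-1)\times(2k_j-1)$; a block is \textbf{trivial} if its \textbf{index} $k_j$ equals $1$;
\item one \textbf{Jordan tuple} $(2n_1,\dots,2n_s)$, $n_1\ge\dots\ge n_s$, for each eigenvalue, listing the sizes of the Jordan blocks with this eigenvalue.
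\end{itemize}
A tuple has \textbf{multiple maxima} if $s\ge2$ and $n_1=n_2$. The following question appears in \cite{BIT,K}.

\begin{question}\label{Q}
Which collections of Kronecker blocks and Jordan tuples are the JK invariants of a Lie algebra?
\end{question}

We call such collections \textbf{realizable}. Given a collection, list its distinct tuples with multiple maxima, and let $m_1,\dots,m_p$ be their \textbf{multiplicities}, i.e.\ the numbers of times they occur. Put
\[
N=m_1+\dots+m_p,\qquad K=k_1+\dots+k_q .
\]
The best results on Question~\ref{Q} known to us are due to I.\,K.~Kozlov \cite{K}.
\begin{itemize}
\item[(K1)] The JK invariants of a direct sum are the union of those of the summands \cite[Theorem 3.1]{K}.
\item[(K2)] If there are no Kronecker blocks, or just one trivial block, then a collection is realizable if and only if $N\le K$ \cite[Theorems 4.1, 6.1]{K}.
\item[(K3)] Every collection with two trivial blocks or with a $3\times3$ block is realizable \cite[Theorems 6.1, 7.1]{K}.
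\end{itemize}
This leaves the following case:
\begin{equation}\tag{H}\label{H}
\text{some }k_j\ge3,\qquad\text{no }k_j=2,\qquad\text{at most one }k_j=1 .
\end{equation}
Here Kozlov proved that $N\le K$ is sufficient, and that it is necessary for at most $K$ of the $m_i$ to equal $1$ \cite[Theorems 7.6, 9.4]{K}. He asked whether $N\le K$ is also necessary \cite[Problem 11.1]{K}. It is not, for any Kronecker indices satisfying \eqref{H}.

\begin{definition}
A collection is \textbf{admissible} if there are integers $d_j\ge k_j/2$, one for each nontrivial Kronecker block, and integers $a_{ij},r_i\ge0$ such that
\[
m_i=r_i+\sum_j a_{ij}d_j\quad(i=1,\dots,p),\qquad r_1+\dots+r_p\le K .
\]
\end{definition}

\begin{theorem}[Realization]\label{T:real}
Every admissible collection is realizable.
\end{theorem}

Under \eqref{H}, let $\kappa_1\le\kappa_2$ be the two smallest indices of nontrivial blocks. If there is only one such block, put $\kappa_2=\infty$.

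\begin{theorem}[Obstructions]\label{T:obst}
Consider a realizable collection that satisfies \eqref{H}.
\begin{enumerate}
\item For each positive integer $D<\kappa_2/2$ there is an integer $d\ge\kappa_1/2$ that divides all but at most $\binom{K+D}{D}-1$ of the multiplicities $m_i\le D$.
\item If there is only one nontrivial block, then there is an integer $d\ge\kappa_1/2$ that divides all but at most $\max(K,2K-6)$ of the $m_i$.
\end{enumerate}
\end{theorem}

For $D=1$ the first part is Kozlov's obstruction. Together with (K2) and (K3), the next theorem answers Question~\ref{Q} for all collections whose Kronecker blocks have size at most $7\times7$.

\begin{theorem}[Classification]\label{T:class}
Assume \eqref{H}. In each of the following cases a collection is realizable if and only if it is admissible.
\begin{enumerate}
\item $\kappa_1\le4$ and $\kappa_2\le6$. Here admissibility means that at most $K$ of the $m_i$ equal $1$.
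\item There is only one nontrivial block, and its size is $5\times5$ or $7\times7$. Here admissibility means that
\[
\sum_{i=1}^p\,(m_i\bmod d)\le K\qquad\text{for some integer }d\ge2 .
\]
\end{enumerate}
\end{theorem}

For instance, with a single $5\times5$ block the lists of multiplicities $(2,\dots,2)$ and $(3,\dots,3)$ of any length are realizable, but $(2,2,3,3,3,3)$ is not. For arbitrary indices we get two exact thresholds.

\begin{corollary}\label{C}
Fix Kronecker indices satisfying \eqref{H}.
\begin{enumerate}
\item There are realizable collections with arbitrarily many $m_i$ equal to a given number $m$ if and only if $2m\ge\kappa_1$.
\item Kozlov's necessary condition is sufficient for all collections with these indices if and only if $\kappa_1\le4$ and $\kappa_2\le6$.
\end{enumerate}
\end{corollary}

One might hope that admissibility is always necessary under \eqref{H}. This is false, and the bound $7\times7$ is exact.

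\begin{theorem}\label{T:large}
For every $k\ge5$ there is a Lie algebra with a single Kronecker block, of index $k$, whose JK invariants are not admissible.
\end{theorem}

Thus we do not settle Question~\ref{Q} for all larger blocks; see Section~\ref{S:open}.

Our construction extends the semi-direct sums of \cite[Section 7]{K} (see also \cite{K2}). There the singular hypersurfaces are hyperplanes, whereas we use determinantal hypersurfaces. The obstructions use Darboux's method of invariant hypersurfaces \cite{J}. Other borrowed ideas are credited where they occur. All algebras and functions are complex.

\section{Basic facts}

Put $V=\g^*$, so that $T_x^*V=\g$ and $\Ker\A_x$ is the annihilator of the coadjoint orbit at $x$. Let $\mathcal E$ be the Euler vector field. Irreducible polynomials are considered up to scalars. We use two classical theorems on fields (see \cite{PV}):
\begin{itemize}
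\item (Rosenlicht) the transcendence degree of the field of rational invariants of an algebraic group equals the codimension of a generic orbit;
\item (L\"uroth) a subfield of $\C(V)$ that contains $\C$ and has transcendence degree one over it is generated by one element.
\end{itemize}

\subsection{Jordan tuples and semi-invariants}

Let $f$ be an irreducible polynomial on $V$, and let $\mathcal O_f$ be the ring of rational functions with denominators prime to $f$. This is a discrete valuation ring, so over it the matrix $\A_x$ is congruent to
\begin{equation}\label{E:smith}
f^{n_1}J\oplus\dots\oplus f^{n_s}J\oplus J\oplus\dots\oplus J\oplus0_q,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
where $n_1\ge\dots\ge n_s\ge1$. We have $s>0$ exactly for the factors of the fundamental semi-invariant $p_\g$, the greatest common divisor of the Pfaffians of order $\dim\g-q$. These factors are homogeneous semi-invariants. We call $(2n_1,\dots,2n_s)$ the tuple of $f$.

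\begin{lemma}[cf.\ \cite{BZ}]\label{L:tuples}
The Jordan tuples of $\g$ are the tuples of the irreducible factors $f$ of $p_\g$, each repeated $\deg f$ times.
\end{lemma}

\begin{proof}
A generic line $x+\lambda a$ misses any given subvariety of codimension two, and it meets $\{f=0\}$ transversally in $\deg f$ points. At these points the change of basis leading to \eqref{E:smith} is regular and invertible. Hence \eqref{E:smith} gives the elementary divisors of the pencil there.
\end{proof}

Let $\F$ be the set of factors of $p_\g$ whose tuples have multiple maxima. It splits into $p$ groups, and $m_i$ is the sum of the degrees in the $i$th group. In particular, $N=\sum_{f\in\F}\deg f$, and for every $d$
\begin{equation}\label{E:mod}
\sum_i\,(m_i\bmod d)\le\sum_{f\in\F}(\deg f\bmod d).
\end{equation}

\subsection{Kronecker blocks and differential forms}

A polynomial $l$-form has \textbf{degree} $e$ if its coefficients are homogeneous of degree $e-l$. It is \textbf{primitive} if they have no common factor. Let $\omega$ be the primitive $q$-form that spans $\Lambda^q\Ker\A_x$ at generic points. The second part of the next lemma is a form of Vorontsov's estimate \cite{Vo}.

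\begin{lemma}\label{L:kron}
\begin{enumerate}
\item The degree of $\omega$ is $K$.
\item If $s$ polynomial $1$-forms of degrees at most $e$ take values in $\Ker\A_x$ and are independent at a generic point, then at least $s$ of the $k_j$ are at most $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For generic $x,a$, the $j$th Kronecker block gives a solution $v_j(\lambda)$ of $\A_{x+\lambda a}v=0$ of degree $k_j-1$. The $v_j(\lambda)$ are independent for every $\lambda$, and so are their leading coefficients. Every polynomial solution $v$ equals $\sum c_j(\lambda)v_j$ with $\deg c_j+k_j-1\le\deg v$. This proves the second claim. The form $\omega$ vanishes neither on the line nor at $a$. Hence $\omega(x+\lambda a)$ is a constant multiple of $v_1\wedge\dots\wedge v_q$, which proves the first.
\end{proof}

\subsection{Invariant hypersurfaces}

For a polynomial form $\eta$, we call an irreducible polynomial $f$ \textbf{$\eta$-invariant} if $f$ divides $\eta\wedge\dd f$.

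\begin{lemma}\label{L:forms}
Let $\eta\ne0$ be a polynomial $l$-form.
\begin{enumerate}
\item If $f$ is $\eta$-invariant and $\xi$ is a linear vector field with $f\mid\xi(f)$, then $f$ is $i_\xi\eta$-invariant. For $l=1$ this means that $f\mid\eta(\xi)$.
\item Let $\eta$ be homogeneous, and let $\mathfrak h$ be a Lie algebra of linear vector fields $\xi$ with $i_\xi\eta=0$. Let $f_1,\dots,f_\rho$ be homogeneous $\eta$-invariant semi-invariants of $\mathfrak h$ with linearly independent weights. Then
\[
\Omega=\eta\wedge\frac{\dd f_1}{f_1}\wedge\dots\wedge\frac{\dd f_\rho}{f_\rho}
\]
is a nonzero polynomial form, which is primitive if $\eta$ is. In particular, $l+\rho\le\deg\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, contract $\eta\wedge\dd f$ with $\xi$. For the second, each $f_i$ divides $\eta\wedge\dd f_1\wedge\dots\wedge\dd f_\rho$, so $\Omega$ is polynomial. Contracting $\Omega$ with $\rho$ elements of $\mathfrak h$ dual to the weights gives $\pm\eta$.
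\end{proof}

The next statement is a version of \cite[Lemma 6.8]{K}, which is deduced there from theorems of F.\,J.~Turiel \cite{Tu1,Tu2}. We give a direct proof.

\begin{lemma}\label{L:core}
Every $f\in\F$ is $\omega$-invariant.
\end{lemma}

\begin{proof}
Otherwise $\omega\wedge\dd f\ne0$ at a generic point $y$ of $\{f=0\}$. Near $y$ the kernel of $\omega$ is a regular distribution. It is involutive, since on a dense set it is tangent to the coadjoint orbits. The Poisson bivector is tangent to its leaves. On the leaves its matrix $B$ is congruent to the nonzero part of \eqref{E:smith}.

Hence $\beta=f^{n_1}B^{-1}$ is a holomorphic $2$-form on the leaf through $y$, and its rank at $y$ is $2\#\{i:n_i=n_1\}\ge4$. The form $f^{-n_1}\beta$ is closed, so $n_1\,\dd f\wedge\beta=f\,\dd\beta$. Thus $\dd f\wedge\beta=0$ at $y$, while $\dd f\neq0$ on the leaf. This forces the rank to be at most $2$, a contradiction.
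\end{proof}

\section{Realization of JK invariants}

\subsection{Lie algebras from equivariant matrices}

Let $\mathfrak l$ be a Lie algebra and $\mathfrak a$ an $\mathfrak l$-module. A square matrix $M(y)$ of linear functions on $\mathfrak a^*$ is \textbf{equivariant} if it is the matrix of a homomorphism of $\mathfrak l$-modules $\mu\colon U_1\otimes U_2\to\mathfrak a$. Make $U_1\oplus U_2\oplus\mathfrak a$ a two-step nilpotent Lie algebra whose only nonzero brackets are $[u_1,u_2]=\mu(u_1\otimes u_2)$, $u_i\in U_i$. Then $\mathfrak l$ acts on it by derivations, and we put
\[
\g_M=\mathfrak l\ltimes(U_1\oplus U_2\oplus\mathfrak a).
\]
Direct sums of equivariant matrices are equivariant.

\begin{lemma}\label{L:constr}
Let $\dim\mathfrak a=k$, $\dim\mathfrak l=k-1$ and $\det M\not\equiv0$. Assume that the stabilizer in $\mathfrak l$ of $y\in\mathfrak a^*$ is zero outside a subset of codimension two. Then $\g_M$ has a single Kronecker block, of index $k$, and $p_{\g_M}=\det M$. If $f^{n_1},\dots,f^{n_s}$ are the non-unit invariant factors of $M$ over $\mathcal O_f$, then the tuple of $f$ is $(2n_1,\dots,2n_s)$.
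\end{lemma}

\begin{proof}
In the decomposition $\mathfrak l\oplus(U_1\oplus U_2)\oplus\mathfrak a$ we have
\[
\A_x=\begin{pmatrix}*&*&Y\\ *&S&0\\-Y^T&0&0\end{pmatrix},\qquad S=\begin{pmatrix}0&M\\-M^T&0\end{pmatrix}.
\]
By assumption, the maximal minors of the $(k-1)\times k$ matrix $Y(y)$ have no common factor. So over any $\mathcal O_f$ we can change the basis of $\mathfrak a$ to get $Y=(I\;\,0)$. Adding elements of $\mathfrak a$ to the other basis vectors now clears the blocks $*$ without changing $S$. Thus $\A_x$ is congruent to $J^{\oplus(k-1)}\oplus S\oplus0_1$, which gives $q=1$ and the tuples.

The kernel of $\A_x$ is spanned by the vector of signed maximal minors of $Y$. This is a primitive $1$-form of degree $k$, so the Kronecker index is $k$ by Lemma~\ref{L:kron}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:real}}

By (K1) and (K2), tuples with a unique maximum can be added freely, and a trivial block can carry one arbitrary tuple. It therefore suffices to realize one block of index $k\ge2$ together with
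\begin{itemize}
\item at most $k$ arbitrary tuples, and
\item any number of groups of $d$ equal tuples, for a fixed $d\ge k/2$.
\end{itemize}

\begin{enumerate}
\item Write $k=k'+k''$ with $1\le k',k''\le d$. Choose $u\in\mathbb Z^k$ having $k'$ positive entries with sum $d$ and $k''$ negative entries with sum $-d$. Let $\mathfrak a$ have the basis $y_1,\dots,y_k$, and let the abelian algebra $\mathfrak l=\{t\in\C^k:\sum u_it_i=0\}$ act by $t\cdot y_i=t_iy_i$. As all $u_i\ne0$, the stabilizer of $y$ is zero unless two coordinates vanish. So Lemma~\ref{L:constr} applies.

A matrix whose entries are multiples of the $y_i$ is equivariant if we can give weights to its rows and columns so that each nonzero entry has the weight of its row plus the weight of its column.

\item Let $J_n(c)$ be the $n\times n$ Jordan block with eigenvalue $c$. For $j\ne i$ the matrix $y_iI+y_jJ_n(0)$ is equivariant, since the weights can be chosen one after another. Its determinant is $y_i^n$, and it has a single non-unit invariant factor over $\mathcal O_{y_i}$.

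\item Write $y^u=y^{u_+}/y^{u_-}$ in lowest terms, with $y^{u_+}=p_1\cdots p_d$ and $y^{u_-}=q_1\cdots q_d$, where each $p_i,q_i$ is a coordinate. For $c\ne0$ consider the $dn\times dn$ matrix
\[
M_{c,n}=\begin{pmatrix}p_1I&-q_1I&&\\&p_2I&\ddots&\\&&\ddots&-q_{d-1}I\\-q_dJ_n(c)&&&p_dI\end{pmatrix}
\]
(for $d=1$, take $p_1I-q_1J_n(c)$). Choose the weights of the block rows and columns one after another around the cycle. The choice closes up because $y^{u_+}$ and $y^{u_-}$ have equal weights. So $M_{c,n}$ is equivariant.

Its determinant is $b_c^n$, where $b_c=y^{u_+}-c\,y^{u_-}$. The binomials $b_c$ are squarefree of degree $d$, pairwise coprime, and prime to all $y_i$. After inverting the $y_i$, the matrix is equivalent to $I\oplus(y^uI-J_n(c))$. Hence for each irreducible factor $f$ of $b_c$ it has the single non-unit invariant factor $f^n$.

\item Let $M$ be a direct sum of such matrices. By Lemmas~\ref{L:tuples} and~\ref{L:constr}, each coordinate $y_i$ can be made to contribute one arbitrary tuple. Each value of $c$ can be made to contribute $d$ copies of an arbitrary tuple. \qed
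\end{enumerate}

\begin{example}
Take $k=3$, $u=(2,-1,-1)$ and $M=M_{1,1}^{\oplus2}\oplus M_{2,1}^{\oplus2}$. Then $\dim\g_M=21$, and the JK invariants are one $5\times5$ block and four tuples $(2,2)$. This is the simplest case left open in \cite[Section 11.1]{K}.
\end{example}

\section{General mixed case. Obstruction}

In this section and the next we assume \eqref{H}.

\subsection{Semi-invariants of equal weight}

The first lemma is in the spirit of the Grauert--M\"ulich theorem on vector bundles.

\begin{lemma}\label{L:centre}
If there is a trivial block, then $\g$ has a central element $z\ne0$.
\end{lemma}

\begin{proof}
For generic $(x,a)$ the space $\Ker\A_x\cap\Ker\A_a$ is a line. Let $z(x,a)$ be a local holomorphic generator. Fix $b\in V$, and let $z'$ and $z''$ be the derivatives of $z$ in the direction $b$ with respect to $x$ and $a$. Then
\[
\A_az'=\A_xz''=0,\qquad\A_xz'=\A_az''=-\A_bz ,
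\]
and so $\A_{x+\lambda a}(z''-\lambda z')=0$. There are no $3\times3$ blocks, so every solution of degree at most one is a polynomial multiple of $z$. Hence $z'\in\C z$ and $\A_bz=0$. As $b$ is arbitrary, $z$ is central.
\end{proof}

\begin{lemma}\label{L:pencil}
Let $P,Q$ be non-proportional homogeneous semi-invariants of equal weight and equal degree $e$. Then $2e\ge\kappa_1$. If $P',Q'$ is another such pair, of degree $e'$, and $P/Q$, $P'/Q'$ are algebraically independent, then $2\max(e,e')\ge\kappa_2$.
\end{lemma}

\begin{proof}
The nonzero form $Q\,\dd P-P\,\dd Q$ has degree $2e$, takes values in $\Ker\A_x$, and vanishes on $\mathcal E$. The same holds for the second pair, with degree $2e'$. If there is a trivial block, add the form $\dd z$. It is independent of the others, because $\dd z(\mathcal E)=z\ne0$. Now apply Lemma~\ref{L:kron}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{T:obst}(1)}

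\begin{enumerate}
\item Consider the pairs $P\ne Q$ in $\F$ of equal weight and equal degree at most $D$. We claim that all these pairs have the same degree. For two pairs, the fractions $P/Q$ and $P'/Q'$ are algebraically dependent by Lemma~\ref{L:pencil}. By L\"uroth's theorem both are rational functions of one fraction $P_0/Q_0$, with $P_0,Q_0$ coprime and homogeneous of equal degree. So $P$ and $P'$ are binary forms in $P_0,Q_0$. Being irreducible, they are linear forms, and the claim follows.

Let $d$ be this common degree; then $d\ge\kappa_1/2$ by Lemma~\ref{L:pencil}. If there are no such pairs, take any $d\ge\kappa_1/2$. For $e\le D$, $e\ne d$, the elements of $\F$ of degree $e$ have distinct weights, so they are linearly independent.

\item Choose $f_1,\dots,f_\rho\in\F$ whose weights form a basis of the span of the weights of $\F$. Lemmas~\ref{L:kron}--\ref{L:core} give $q+\rho\le K$. For each $f\in\F$, some combination $\dd f/f-\sum c_i\,\dd f_i/f_i$ takes values in $\Ker\A_x$. Hence the map $(f)_{f\in\F}$ has generic rank at most $K$.

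Its restriction to a generic $K$-dimensional linear subspace has the same rank, and so the same image closure. Thus restriction to this subspace is injective on the algebra generated by $\F$.

\item It follows that for $e\le D$, $e\ne d$, the set $\F$ has at most $\binom{K+e-1}{e}$ elements of degree $e$. The sum of these numbers over $1\le e\le D$ is $\binom{K+D}{D}-1$. If $m_i\le D$ is not divisible by $d$, then the $i$th group contains one of these elements. \qed
\end{enumerate}

\subsection{Proofs of Theorem~\ref{T:class}(1) and Corollary~\ref{C}}

Let $\kappa_1\le4$ and $\kappa_2\le6$. We may take $d_j=2$ and $d_j=3$ for the corresponding two blocks. Every $m\ge2$ is a sum of twos and threes. So a collection with at most $K$ multiplicities equal to $1$ is admissible, and hence realizable. The converse is Theorem~\ref{T:obst}(1) with $D=1$. This proves Theorem~\ref{T:class}(1).

The first part of Corollary~\ref{C} follows from Theorem~\ref{T:real} and from Theorem~\ref{T:obst}(1) with $D=m$. For the second, suppose that every collection whose multiplicities are twos and threes is realizable. Then $\kappa_1\le4$ by the first part. If $\kappa_2\ge7$, then Theorem~\ref{T:obst}(1) with $D=3$ gives a $d\ge2$ that divides both $2$ and $3$, which is impossible. \qed

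\section{One nontrivial Kronecker block}

Now let there be only one nontrivial block, of index $k\ge3$. Thus $K=k$ or $K=k+1$. We prove Theorem~\ref{T:obst}(2) and the necessity in Theorem~\ref{T:class}(2). If $N\le K$, then any large $d$ works. So assume that $N>K$.

\subsection{A pencil of hypersurfaces}

Put $\theta=\omega$ if $q=1$, and $\theta=i_{\mathcal E}\omega$ if $q=2$. In the second case $\theta\ne0$ by Lemma~\ref{L:centre}. So $\theta$ is a nonzero $1$-form of degree $K$, and all $f\in\F$ are $\theta$-invariant. At a generic point, $\Ker\theta$ is spanned by the coadjoint vector fields together with, if $q=2$, the field $\mathcal E$.

Let $G\subset GL(V)$ be the identity component of the group preserving each hypersurface $\{f=0\}$, $f\in\F$. It contains the coadjoint group and the scalars. For $\xi\in\operatorname{Lie}G$ the polynomial $\theta(\xi)$ has degree $K<N$ and is divisible by all $f\in\F$, so it vanishes. Hence generic $G$-orbits have codimension one, and
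\[
\C(V)^G=\C(P/Q),
\]
where $P,Q$ are coprime homogeneous semi-invariants of equal weight and equal degree $d$. This field is algebraically closed in $\C(V)$, as $G$ is connected. Lemma~\ref{L:pencil} gives $2d\ge k$.

We call the nonzero linear combinations of $P,Q$, up to scalars, \textbf{members}. Their irreducible factors are \textbf{components}; these are $G$-semi-invariants. Let $l_g$ be the multiplicity of a component $g$ in its member. Write
\[
Q\,\dd P-P\,\dd Q=h\,\theta_0,\qquad\theta=h_0\,\theta_0 ,
\]
where $\theta_0$ is primitive of degree $k_0$. Then $\deg h_0=K-k_0$.

\begin{lemma}[Darboux, see \cite{J}]\label{L:darboux}
A homogeneous irreducible polynomial is $\theta_0$-invariant if and only if it is a component. Moreover, $h=\prod g^{l_g-1}$ up to a scalar, so that
\begin{equation}\label{E:darboux}
2d-k_0=\sum_g(l_g-1)\deg g .
\end{equation}
\end{lemma}

\begin{proof}
If $g$ is not a component, then $P/Q$ is nonconstant on $\{g=0\}$, so $g$ does not divide $h\,\theta_0\wedge\dd g$. If, say, $P=g^lu$ with $g\nmid u$, then $Q\,\dd P-P\,\dd Q=g^{l-1}(lQu\,\dd g+g\zeta)$ with a polynomial form $\zeta$.
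\end{proof}

Call a member \textbf{special} if it is not an irreducible polynomial. Lemma~\ref{L:darboux} shows that
\begin{equation}\label{E:alt}
\text{each }f\in\F\text{ has degree }d,\text{ or divides }h_0,\text{ or divides a special member.}
\end{equation}

Suppose that there are at most two special members. Take two members that include them. By \eqref{E:darboux}, the degrees of their distinct components add up to $k_0$. So \eqref{E:mod} and \eqref{E:alt} give $\sum(m_i\bmod d)\le K$, and both theorems hold. \emph{From now on we assume that there are at least three special members.}

\subsection{Special members}

Take $r$ special members, with $n$ components in total. A Laurent monomial in these components is $G$-invariant if and only if it is a Laurent monomial of degree zero in the $r$ members. So the weights of the components have rank $n-r+1$. Choose components $g_1,\dots,g_{n-r+1}$ with independent weights. By Lemma~\ref{L:forms},
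\[
\Omega=\theta_0\wedge\frac{\dd g_1}{g_1}\wedge\dots\wedge\frac{\dd g_{n-r+1}}{g_{n-r+1}}
\]
is a primitive $t$-form of degree $k_0$, where
\begin{equation}\label{E:t}
t=n-r+2\le k_0 .
\end{equation}
Together with \eqref{E:darboux}, this shows that there are finitely many special members. We take all of them.

Let $G_0$ be the identity component of the common kernel of the characters of these $n$ components. Put $R=\C[V]^{G_0}$. (This is one of the trinomial algebras of \cite{HH}.) We will use the following facts.
\begin{itemize}
\item $G/G_0$ is a torus of dimension $t-1$. So $R$ is spanned by $G$-semi-invariants. The field of $G_0$-invariants on $V$, or on a quotient module, is generated by rational $G$-semi-invariants.
\item \emph{A rational $G$-semi-invariant $u$ fixed by $G_0$ is a Laurent monomial in components.} Indeed, a power of $u$ times a Laurent monomial in the $g_i$ lies in $\C(P/Q)$.
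\item The tangent space to a generic $G_0$-orbit is $\Ker\Omega$. So $R$ consists of the polynomials $u$ with $\Omega\wedge\dd u=0$, and it has transcendence degree $t$. The $t$-form $\Omega$ is built from elements of $R$, so it is closed.
\end{itemize}

The next lemma is a form of Halphen's theorem on multiple fibres (see \cite{LPT}).

\begin{lemma}\label{L:halphen}
Let $\alpha,\beta,e\ge2$ and $1/\alpha+1/\beta+1/e>1$. There are no pairwise coprime irreducible polynomials $A,B,C$ on an affine space with $A^\alpha+B^\beta+C^e=0$.
\end{lemma}

\begin{proof}
By Klein's theorem (see \cite{M}), the surface $X_1^\alpha+X_2^\beta+X_3^e=0$ is the quotient of $\C^2$ by a finite group acting freely outside the origin. The $X_i$ are given by pairwise coprime squarefree binary forms of degree at least two.

The common zeros of $A,B,C$ have codimension at least two, so their complement is simply connected. Hence $(A,B,C)$ lifts to a map $(u,v)$ to $\C^2$. The functions $u,v$ extend holomorphically and are integral over the polynomial ring, so they are polynomials. Up to scalars, at most one linear form in $u,v$ is constant. Therefore at least two of $A,B,C$ are reducible.
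\end{proof}

If three members were powers $A^\alpha,B^\beta,C^e$ of irreducible polynomials with $\alpha,\beta,e\ge2$, then \eqref{E:darboux} would give $1/\alpha+1/\beta+1/e>1$. This contradicts Lemma~\ref{L:halphen}. So at least $r-2$ special members have two or more components, and $n-r\ge r-2$. By \eqref{E:t},
\begin{equation}\label{E:n}
3\le r\le t,\qquad n\le2t-2 .
\end{equation}

\subsection{The case where $\Omega$ is constant or linear}

The dichotomy in the next proof is the one behind the classification of linear integrable forms \cite{DZ}.

\begin{lemma}\label{L:linear}
If $t\ge k_0-1$, then $n=k_0$ and $(k_0,d)$ is one of $(4,6)$, $(5,4)$, $(6,3)$.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item \emph{$R$ does not lie in an algebra $\C[y_1,\dots,y_s]$ generated by algebraically independent $G$-semi-invariants.} Otherwise $\C(P/Q)$ is generated by a Laurent monomial $y^u$, with $u$ a primitive integer vector. After a change of basis in the pencil, $P=y^{u_+}$ and $Q=y^{u_-}$. All other members are irreducible in $\C[y]$. Their components lie in $R\subset\C[y]$, so they are not special. This contradicts $r\ge3$.

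In particular, $R$ is not a graded polynomial algebra, since the torus $G/G_0$ would act diagonally on suitable generators.

\item If $\Omega$ has constant coefficients, then $R$ is generated by linear forms, contrary to Step~1. So the coefficients are linear, and the values of $\Omega$ form a linear space of decomposable $t$-vectors. By the classical description of linear subspaces of Grassmannians, either these values have a common factor $\dd x_1\wedge\dots\wedge\dd x_{t-1}$, or they lie in $\Lambda^tU$ for a subspace $U\subset V^*$ of dimension $t+1$.

In the first case, closedness gives $\Omega=\dd x_1\wedge\dots\wedge\dd x_{t-1}\wedge\dd\varphi$ with a quadratic form $\varphi$. As $\Omega$ is primitive, the map $(x_1,\dots,x_{t-1},\varphi)$ has irreducible generic fibres and contracts no hypersurface. So $R=\C[x_1,\dots,x_{t-1},\varphi]$, contrary to Step~1.

\item Thus only the second case occurs. The space $U$ is $G$-stable, $R\subset S(U)$, and $\Omega=i_X(\dd x_1\wedge\dots\wedge\dd x_{t+1})$ for a basis $x_i$ of $U$. The coefficients of $X$ are linear and have no common factor. Each element of $\operatorname{Lie}G_0$ acts on $U^*$ by a linear field collinear with $X$, hence by a constant multiple of $X$. Not all of these fields vanish, since $U\not\subset R$. So $X$ spans the Lie algebra of a one-dimensional algebraic subgroup of $GL(U)$, and it is semisimple or nilpotent.

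If $X$ is semisimple, then $G$ acts on $U$ through a torus, contrary to Step~1. So $X$ is nilpotent. Its rank is at least $3$, as otherwise we are in the first case of Step~2.

\item The image of $G$ in $GL(U)$ is $T\ltimes\exp(\C X)$, with a torus $T$ of dimension $t-1$. A maximal torus of the normalizer of $\C X$ has dimension one more than the number of Jordan blocks of $X$, that is, $t+2-\operatorname{rk}X$. Hence $\operatorname{rk}X=3$, and $T$ is such a maximal torus.

There is no Jordan block of size one. Indeed, its coordinate would be a semi-invariant in $R$, hence a component. But $T$ scales this coordinate separately, so $P/Q$ does not depend on it. The Jordan type of $X$ is therefore $(4)$, $(3,2)$ or $(2,2,2)$, and $k_0=t+1=4,5,6$ respectively.

\item The semi-invariants in these cases are the classical covariants of a binary cubic, of a quadratic and a linear form, and of three linear forms. (The first case gives the exceptional foliation of \cite{CLN}.) They satisfy the syzygies
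\[
4H_2^3+J_3^2=z_1^2\Delta_4,\qquad J_2^2-z_1^2\Delta_2=z_1'S_3,\qquad z_1\Delta_2+z_1'\Delta_2'+z_1''\Delta_2''=0,
\]
where all the symbols are irreducible and the subscripts denote degrees.

In each syzygy the ratio of two terms is $G$-invariant, so $d$ divides their degree. In the first case some powers of $H_2$ and $J_3$ are members, so $d=6$. In the others $2d\ge k_0$ gives $d=4$ and $d=3$. Thus the three terms are members. Equations \eqref{E:darboux} and \eqref{E:t} leave no room for further special members, so $n=4,5,6$ respectively. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:obst}(2)]
By Lemma~\ref{L:linear} and \eqref{E:n}, either $n=k_0$, or $t\le k_0-2$ and $n\le2k_0-6$. By \eqref{E:alt}, at most $n+K-k_0\le\max(K,2K-6)$ elements of $\F$ have degree different from $d$.
\end{proof}

\subsection{Kronecker indices $1$ and $4$}\label{S:14}

One more case is needed for Theorem~\ref{T:class}: the indices are $1$ and $4$, $k_0=K=5$, and $t=3$. By \eqref{E:t} and \eqref{E:n} we have $r=3$ and $n=4$. So two special members are powers $A^\alpha$, $B^\beta$, and the third has two components. The exponents $\alpha,\beta\ge2$ are coprime, because $\C(P/Q)$ is algebraically closed in $\C(V)$. Hence $\deg A,\deg B\ge2$.

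The central element $z$ is $\omega$-invariant, hence $\theta_0$-invariant, hence a component. So after rescaling
\[
A^\alpha+B^\beta+z^lC^e=0 .
\]
By \eqref{E:darboux}, $\deg A+\deg B+\deg C=d+4$. If $e\ge2$, this gives $1/\alpha+1/\beta+1/e>1$, which contradicts Lemma~\ref{L:halphen} on the affine space $\Aff=\{z=1\}$. So $e=1$. Also $\deg C>4$, since $\deg A+\deg B<d$.

Now $\Omega$ is proportional to $z^{-l}\,\dd z\wedge\dd A\wedge\dd B$. Therefore on $\Aff$ the form
\[
\sigma=\dd A\wedge\dd B
\]
has coefficients of degree at most $2$. The stabilizer $G_1\subset G$ of $z$ acts on $\Aff$ by affine maps, and generic $G_0$-orbits in $\Aff$ have codimension two. On $\Aff$ the components are $A$, $B$ and $A^\alpha-cB^\beta$, $c\ne0$. The latter all have degree greater than $4$.

\begin{lemma}\label{L:14}
One of $A$, $B$ has degree at most $3$.
\end{lemma}

\begin{proof}
Passing to a quotient of $\Aff$, we may assume that there is no direction along which both $A$ and $B$ are constant. Let $W$ be a minimal nonzero $G_1$-stable space of directions, and put $\bar\Aff=\Aff/W$.

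\begin{enumerate}
\item \emph{Suppose that $G_0$ has a nonconstant rational invariant on $\bar\Aff$.} We may take it to be a $G_1$-semi-invariant, so some component is constant along $W$. Let $0\ne w\in W$. If this component is $A^\alpha-cB^\beta$, then $A\mid\partial_wB$ and $B\mid\partial_wA$. Comparing degrees, we see that both derivatives vanish, which is excluded. So, say, $\partial_wB=0\ne\partial_wA$. Then $i_w\sigma=\partial_wA\cdot\dd B$, whence $\deg B\le3$.

From now on assume that there is no such invariant. Then $G_0$ has an open orbit in $\bar\Aff$, and no component is constant along $W$. Moreover, $\sigma|_W\not\equiv0$, so $\dim W\ge2$.

\item \emph{Leading terms.} Let $L$ be a Levi subgroup of $G_1$. Take a fixed point of $L$ as the origin of $\Aff$, and split $\Aff=\bar\Aff\oplus W$ as an $L$-module. The module $W$ is irreducible. Choose $\gamma\in\operatorname{Lie}L$ with $\gamma(A)=\beta A$ and $\gamma(B)=\alpha B$. Let $\varepsilon$ be the Euler field of $W$.

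For a polynomial form $\eta$, let $\hat\eta$ be its component of highest $\varepsilon$-weight, and let $\mu(\eta)$ be this weight. If $f$ is a $G_1$-semi-invariant, then $\hat f$ is a semi-invariant of the same weight for the product action on $\bar\Aff\times W$.

If $\alpha\mu(A)\ne\beta\mu(B)$, put $F=A$. Otherwise $\mu(A)+\mu(B)\ge\alpha+\beta>4\ge\mu(\sigma)$, so $\dd\hat A\wedge\dd\hat B=0$. Contracting with $\gamma$ gives $\hat A^\alpha=c\hat B^\beta$, and we put $F=A^\alpha-cB^\beta$. In both cases $\hat F$ and $\hat B$ have linearly independent weights with respect to $(\gamma,\varepsilon)$. So $(\dd\hat F\wedge\dd\hat B)(\gamma,\varepsilon)\neq0$, and $\dd\hat F\wedge\dd\hat B$ is a nonzero polynomial multiple of $\hat\sigma$.

Thus $\pi=\hat\sigma(\gamma,\varepsilon)$ is a nonzero polynomial of degree at most $4$. Since $\hat\sigma\wedge\dd(\hat F\hat B)=0$, every irreducible factor of $\hat F\hat B$ is $\hat\sigma$-invariant. By Lemma~\ref{L:forms}(1), applied twice, it divides $\pi$.

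\item \emph{The factors of $\hat F\hat B$.} They are semi-invariants of the product action and are homogeneous along $W$. A factor that depends on $W$ has degree at least $2$, because $W$ is irreducible and $\dim W\ge2$. At least two factors depend on $W$. Otherwise a Laurent monomial in $\hat F,\hat B$ would be a nonconstant $G_0$-invariant on $\bar\Aff$.

So there are exactly two factors $g_1,g_2$, both of degree $2$, and $\pi$ is proportional to $g_1g_2$. They are $G_0$-invariant, since $\hat F$ and $\hat B$ are independent monomials in them. The form $\hat\sigma$ is a rational multiple of $\dd g_1\wedge\dd g_2$. Evaluating on $(\gamma,\varepsilon)$ shows that the factor is constant, so we may assume $\hat\sigma=\dd g_1\wedge\dd g_2$.

By irreducibility of $W$, each $g_i$ is either a nondegenerate quadratic form on $W$, or has the form $\langle\ell_i(\bar x),w\rangle$ with a surjective linear map $\ell_i\colon\bar\Aff\to W^*$. By Schur's lemma they are not both quadratic forms. If $g_1$ is a quadratic form, then its dual form evaluated at $\ell_2(\bar x)$ is a nonconstant $G_0$-invariant on $\bar\Aff$, which is excluded.

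Hence $g_i=\langle\ell_i(\bar x),w\rangle$ for $i=1,2$, and $\mu(\sigma)=2$. So the restriction of $\sigma$ to the fibre over $\bar x$ is the constant form $\ell_1(\bar x)\wedge\ell_2(\bar x)$, which is generically nonzero.

\item \emph{Lifting the $g_i$.} Let $\bar x$ lie in the open orbit, and let $H\subset G_0$ be its stabilizer. On the fibre over $\bar x$, the group $H$ changes $g_i$ by an additive character. This character is trivial, because the vector fields from $\operatorname{Lie}H$ lie in $W\cap\Ker\sigma$. So $g_i$ extends from this fibre to a rational $G_0$-invariant $I_i=g_i+\varphi_i(\bar x)$ on $\Aff$.

As $G_0$ has only constant invariants on $\bar\Aff$, the span of $1$ and $I_i$ is $G_1$-stable. After adding a constant, $I_i$ is therefore a semi-invariant, that is, a Laurent monomial in components. All components depend on $W$ and the denominator of $I_i$ does not. So $I_i$ is a polynomial.

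The forms $\sigma$ and $\dd I_1\wedge\dd I_2$ have the same kernel and the same restriction to the fibres, so they coincide. Thus for every $w\in W$ the form
\[
i_w\sigma=\langle\ell_1,w\rangle\,\dd I_2-\langle\ell_2,w\rangle\,\dd I_1
\]
has coefficients of degree at most $2$. Since $\ell_1\wedge\ell_2\not\equiv0$, the terms of $I_1,I_2$ of degree greater than $2$ must vanish. So $I_1$ is a product of components and has degree $2$. Therefore $A$ or $B$ has degree $2$. \qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem~\ref{T:class}(2)}

Sufficiency is Theorem~\ref{T:real}. For necessity we have $k_0\le K\le5$, and it remains to treat the case $r\ge3$. Then $t\ge3$ by \eqref{E:n}.
\begin{itemize}
\item Let $t\ge k_0-1$. By Lemma~\ref{L:linear}, $d$ is even and $n=k_0$. By \eqref{E:alt}, at most $K$ elements of $\F$ have odd degree. So \eqref{E:mod} gives $\sum(m_i\bmod2)\le K$.
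\item Otherwise $t=3$ and $k_0=K=5$, which is the case of Section~\ref{S:14}. By Lemma~\ref{L:14}, one of $A,B$ has degree $\delta\in\{2,3\}$, and $\delta$ divides $d$. Modulo $\delta$, the degree of $z$ is $1$, the degree of this component is $0$, and the degrees of the other two special components are at most $2$. So $\sum(m_i\bmod\delta)\le5=K$. \qed
\end{itemize}

\section{Larger Kronecker blocks}

In this section we prove Theorem~\ref{T:large}. Write $k=2n$ with $n\ge3$, or $k=2n+1$ with $n\ge2$.

\begin{enumerate}
\item \emph{The representation.} Let $\mathfrak a^*$ have coordinates $z_1,\dots,z_n,w_1,\dots,w_n$, and one more coordinate $v$ if $k$ is odd. Define $T\subset\C^n$ by $\sum t_i=0$ if $k$ is odd, and by $\sum t_i=\sum it_i=0$ if $k$ is even. For $s_i,s\in\C^*$ and $t\in T$, the maps
\[
z_i\mapsto s_iz_i,\qquad w_i\mapsto s_i(sw_i+t_iz_i),\qquad v\mapsto s_1(s^2v+2st_1w_1+t_1^2z_1)
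\]
form a group of dimension $k-1$. Let $\mathfrak l$ be its Lie algebra. An element $(\sigma_i,\sigma,t)\in\mathfrak l$ stabilizes a point if and only if
\[
\sigma_iz_i=0,\qquad(\sigma_i+\sigma)w_i+t_iz_i=0,\qquad(\sigma_1+2\sigma)v+2t_1w_1=0,
\]
where the last equation is present only for odd $k$.

If all $z_i\ne0$, then $\sigma_i=0$ and $t_i=-\sigma w_i/z_i$. A nonzero solution requires $(w_i/z_i)\in T$, and for odd $k$ also $w_1^2=z_1v$. This is a condition of codimension two.

At a generic point of $\{z_j=0\}$ we get $\sigma_i=0$ and $t_i=-\sigma w_i/z_i$ for $i\ne j$, together with $\sigma_j=-\sigma$ and $t_j=-\sum_{i\ne j}t_i$. The one remaining equation forces $\sigma=0$. So Lemma~\ref{L:constr} applies.

\item \emph{Equivariant matrices.} The $1\times1$ matrices $(z_i)$ are equivariant. For odd $k$, so is $\bigl(\begin{smallmatrix}z_1&w_1\\w_1&v\end{smallmatrix}\bigr)$. Next, let $c\in\C^n$ annihilate $T$ and have support $I$, $|I|\ge2$. Consider the linear map
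\[
\Bigl\{\tau\in\C^I:\sum c_i\tau_i=0\Bigr\}\oplus\C\to\C^I,\qquad(\tau,\tau_0)\mapsto(\tau_iz_i+\tau_0w_i)_{i\in I}.
\]
It is equivariant: a group element composes it with $(\tau,\tau_0)\mapsto(\tau+\tau_0t,\,s\tau_0)$ and with $\operatorname{diag}(s_i)$. Its determinant is proportional to
\[
f_c=\sum_{i\in I}c_iw_i\prod_{j\in I\setminus\{i\}}z_j ,
\]
which is irreducible of degree $|I|$.

\item \emph{The Lie algebra.} Choose the following determinants.
\begin{itemize}
\item For even $k$, take all $z_i$ and the $n$ polynomials $f_c$ with $c_i=i-j$, $j=1,\dots,n$. Their total degree is $n+n(n-1)=n^2>k$.
\item For odd $k$, take all $z_i$, the quadric $z_1v-w_1^2$, and $f_{(1,\dots,1)}$. Their total degree is $2n+2>k$.
\end{itemize}
In both cases these are distinct irreducible polynomials of degree less than $k/2$. Let $M_1,\dots,M_p$ be the corresponding matrices, and put $M=\bigoplus_iM_i^{\oplus(i+1)}$.

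By Lemma~\ref{L:constr}, the algebra $\g_M$ has one Kronecker block, of index $k$. The tuple $(2,\dots,2)$ of length $i+1$ occurs $m_i=\deg\det M_i$ times. As all $m_i<k/2$, admissibility would require $\sum m_i\le k$, which is false. \qed
\end{enumerate}

\section{Open problems}\label{S:open}

Question~\ref{Q} remains open under \eqref{H} outside the two cases of Theorem~\ref{T:class}. By Theorem~\ref{T:large}, the answer there needs more than admissibility. The first case to consider is the following.

\begin{problem}
Describe the realizable collections with a single $9\times9$ Kronecker block.
\end{problem}

The inequality $d\ge\kappa_1/2$ in Theorem~\ref{T:obst} is optimal by Theorem~\ref{T:real}. That theorem also shows that the number of exceptional multiplicities can be as large as $K$. So our bounds on this number are optimal for $D=1$ in the first part, and for $K\le6$ in the second.

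\begin{problem}
Can both bounds in Theorem~\ref{T:obst} be replaced by $K$?
\end{problem}

\end{document}
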